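\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Aut}{Aut}
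\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}

\title[Legendrian varieties with non-unipotent isotropy]{Classifying Legendrian varieties with non-unipotent isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a nonsingular nonlinear Legendrian variety of dimension at least two, whose general point is fixed by a nontrivial torus of linear automorphisms, is an isomorphic projection of a transversal linear section of a subadjoint variety. If it is linearly normal, it is therefore subadjoint. We assume neither that the automorphism group is reductive nor that it has an open orbit. The proof determines the third fundamental form from a single torus symmetry, and then recovers the variety from this cubic form.
\end{abstract}

\maketitle

\noindent {\sc Keywords.} Legendrian variety, subadjoint variety, Severi variety, isotropy group.

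\noindent {\sc MSC2020 Classification.} 14M15, 14N05, 53A20, 53D10

\section{Introduction}

Fix a complex symplectic vector space $(V,\omega)$ of dimension $2n+2$. An irreducible subvariety $Z\subset\BP V$ is called {\em Legendrian} when the cone $\wh Z\subset V$ is Lagrangian. We are concerned with those that are nonsingular and are not linear subspaces. The homogeneous ones are the following (see \cite{Bu06}).

\begin{definition}
The {\em subadjoint varieties} are the twisted cubic, the Segre products $\BP^1\times\Q^{n-1}$ of a line and a nonsingular quadric, and the four varieties
$${\rm LG}(3,6)\subset\BP^{13},\quad {\rm Gr}(3,6)\subset\BP^{19},\quad {\rm OG}^+(6,12)\subset\BP^{31},\quad E_7/P_7\subset\BP^{55}.$$
We denote the last four by $Z_a$ with $a=1,2,4,8$, so that $\dim Z_a=3a+3$.
\end{definition}

Buczy\'nski \cite{Bu08} discovered that linear sections of these varieties are again Legendrian after a projection.

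\begin{definition}\label{d.section}
Let $\wt Z\subset\BP\wt V$ be a subadjoint variety and let $\Pi\subset\wt V$ be an isotropic subspace of dimension $k\ge0$. Suppose that $\BP\Pi^\perp$ is transversal to $\wt Z$ and that the projection from $\Pi$ embeds $\wt Z\cap\BP\Pi^\perp$ in $\BP(\Pi^\perp/\Pi)$. The image is a nonsingular Legendrian variety, which we call a {\em reduction of $\wt Z$ of codimension $k$}.
\end{definition}

Nonsingular Legendrian varieties are abundant: there are examples of general type in every dimension \cite{Bu09}. So one asks how much symmetry ties a Legendrian variety to the subadjoint ones. The question arose from the study of Fano contact manifolds, whose homogeneity has recently been announced (\cite{OAI}, \cite{HLW}), but that result does not answer it. Buczy\'nski classified the nonsingular Legendrian varieties whose ideals are generated by quadrics \cite{Bu06} and the toric ones \cite{Bu07}. Hwang \cite[Theorem 1.3]{Hw} considered the group $\Aut(Z;z)$ of linear automorphisms fixing a general point $z$. He showed that $Z$ is subadjoint if a positive-dimensional subgroup of $\Aut(Z;z)$ acts trivially on $T_zZ$. We prove that one semisimple symmetry of first order suffices to produce a subadjoint variety.

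\begin{theorem}\label{t.main}
Let $Z\subset\BP V$ be a nonsingular nonlinear Legendrian variety of dimension $n\ge2$. Assume that for a general $z\in Z$ the identity component of $\Aut(Z;z)$ is not unipotent, in other words, that $z$ is fixed by a nontrivial linear action of $\C^*$ on $Z$. Then $Z$ is either a reduction of some $\BP^1\times\Q^m$, or a reduction of $Z_a$ of codimension $k\le a$.
\end{theorem}

\begin{corollary}\label{c.main}
In Theorem \ref{t.main}, the variety $Z$ is subadjoint if and only if it is linearly normal. If $Z$ has Picard number one, then $n\le27$.
\end{corollary}

Hwang's hypothesis implies ours (Remark \ref{r.hwang}). Ours also holds for inhomogeneous varieties. Examples are the general reductions of $Z_a$ of codimension one, whose isotropy Lie algebras are of type $A_1,A_2,C_3$ and $F_4$. We do not treat the case in which the identity component of $\Aut(Z;z)$ is nontrivial and unipotent.

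The other main result of \cite{Hw} recognizes a subadjoint variety from its third fundamental form, and rests on \cite{HY}. We need the corresponding statement for reductions, whose third fundamental forms may have moduli. The third fundamental form of $Z_a$ is the determinant of the Jordan algebra $J_a$ of Hermitian $3\times3$ matrices over the complex composition algebra of dimension $a$. Its singular locus is the Severi variety $S_a\subset\BP J_a$. By a {\em Severi section of type $(a,k)$} we mean a cubic form isomorphic to $\det|_W$, where $W\subset J_a$ has codimension $k\le a$ and $\BP W$ is transversal to $S_a$.

\begin{theorem}\label{t.III}
If the third fundamental form of a nonsingular Legendrian variety $Z$ at a general point is a Severi section of type $(a,k)$, then $Z$ is a reduction of $Z_a$ of codimension $k$.
\end{theorem}

Most of the work lies in showing that an irreducible cubic with nonzero Hessian, nonsingular singular scheme and a torus symmetry is a Severi section. Cubics with nonsingular singular locus were studied in \cite{Hw20} and \cite{FJZ} under the assumption of a nonzero prolongation, which forces $k=0$. Dual defective cubics were studied in \cite{Fu}. A characterization of subadjoint varieties of a different kind, by the degree of the dual variety, is given in \cite{Ye}.

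Section \ref{s.FF} contains preliminaries, and Theorem \ref{t.III} is proved in Section \ref{s.III}. Section \ref{s.secant} deals with cubics that are secant varieties, and Section \ref{s.torus} shows that a torus symmetry leads to such a cubic. In Section \ref{s.final} we handle reducible cubics and prove Theorem \ref{t.main}.

\section{Cubic forms attached to Legendrian varieties}\label{s.FF}

\begin{notation}
A cubic form $f$ on an $n$-dimensional space $W$ is also viewed as a symmetric trilinear form, and $f_v:=f(v,\cdot,\cdot):W\to W^*$. The scheme $\Sing(f)\subset\BP W$ is defined by $f(v,v,\cdot)=0$. We call $f$ {\em regular} if $f_v$ is invertible for some $v$ and $\Sing(f)$ is a nonsingular scheme. For $x\in\Sing(f)$, the affine tangent space of $\Sing(f)$ at $x$ is $K_x:=\Ker f_x$, and its annihilator is $K_x^\perp=\im f_x$. We use the same letter for a nonzero vector and for its class in projective space.
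\end{notation}

Let $z$ be a nonsingular point of a Legendrian variety $Z$ and let $W=T_zZ$. In a suitable decomposition $V=\C\oplus W\oplus W^*\oplus\C$, the germ of $Z$ at $z$ is
\begin{equation}\label{e.graph}
Z_F=\{[1:x:dF_x:2F(x)-dF_x(x)]\}
\end{equation}
for a function germ $F$ vanishing to order three at $0\in W$ (\cite[Lemma 2.3]{Hw}). Up to a scalar, the third fundamental form at the point with coordinate $x$ is the third derivative $F'''(x)$. We write $f^z$ for the cubic term of $F$.

\begin{proposition}\label{p.regular}
If $Z$ is nonsingular and nonlinear and $z$ is general, then $f^z$ is regular, and $\Sing(f^z)$ consists of the directions of the lines on $Z$ through $z$.
\end{proposition}

\begin{proof}
Apart from the scheme structure of $\Sing(f^z)$, this is \cite[Theorem 16]{LM} and \cite[Proposition 2.7]{Hw}. Let $\ell$ be a line through $z$ with direction $v$. Its normal bundle is $\sO(1)^p\oplus\sO^c$, where $p$ is the dimension of $\Sing(f^z)$ at $v$. The bundle of affine tangent spaces along $\ell$ is $\wh T=\sO^{p+2}\oplus\sO(-1)^c$. As $\wh T$ is Lagrangian and $H^1(\wh T)=0$, the map $V^*\to H^0(\wh T^*)$ is onto. So the inclusion $\wh T\subset V\otimes\sO$ is the sum of a constant inclusion and $c$ tautological inclusions $\sO(-1)\subset\sO^2$. Its derivative, which is $f^z_v$, has rank $c=n-1-p$.
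\end{proof}

\begin{lemma}\label{l.normal}
Let $f$ be regular and let $S$ be a component of $\Sing(f)$ of codimension $c$, with hyperplane class $H$. Let $\sK\subset W\otimes\sO_S$ be the bundle with fibers $K_x$, and let $\sN$ be the quotient.
\begin{itemize}
\item[(i)] $\sN$ has a nondegenerate quadratic form with values in $\sO(1)$. In particular, $c_1(\sN)=\frac c2H$ and $-K_S=(\dim S+1-\frac c2)H$ up to torsion, and $S$ is not a linear space of positive dimension.
\item[(ii)] On a line $\ell\subset S$ we have $\sN^*|_\ell=\sO^{c/2}\oplus\sO(-1)^{c/2}$. The space $H^0(\ell,\sN^*)\subset W^*$ is a maximal isotropic subspace of $K_x^\perp$ for each $x\in\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
The form is $f_x$. The bundle $\sN^*$ is a subbundle of $W^*\otimes\sO$ and a quotient of $W\otimes\sO(-1)$, and its form has values in $\sO(-1)$. This gives (ii).
\end{proof}

\begin{lemma}\label{l.join}
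Let $f$ be regular and irreducible. If $K_x+K_y$ is a hyperplane for some $x,y\in\Sing(f)$, then $S=\Sing(f)$ is irreducible and $\Sec(S)=\{f=0\}$. A general fiber of the Gauss map of $\{f=0\}$ is a linear space which meets $S$ in a quadric hypersurface.
\end{lemma}

\begin{proof}
Let $S_1\ni x$ and $S_2\ni y$ be components. Their join lies in the cubic, hence equals it by Terracini's lemma. A general Gauss fiber $G$ is linear, and it contains the lines of the join through its general point. On $G$ the map $v\mapsto f(v,v,\cdot)$ takes values in a line, so $G\cap\Sing(f)$ is a quadric hypersurface in $G$.

If $S_1\ne S_2$, this quadric is disconnected. Then $G$ is a line and a general point of the cubic lies on exactly one line of the join. As $S_1\cap S_2=\emptyset$, we get $\deg S_1\cdot\deg S_2=3$. So one of them is linear and the cubic is a cone, which is impossible. Thus $S_1=S_2$. Every point of the cubic now lies on a secant or tangent line of $S_1$. Since $\Sing(f)$ is cut out by quadrics, it has no point outside $S_1$.
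\end{proof}

\section{Recognizing reductions from their third fundamental forms}\label{s.III}

We use the following standard facts on Severi varieties (see \cite{Za}). For $v\in J=J_a$, let $v^\#\in J^*$ be the differential of $\det$ at $v$. The map $v\mapsto v^\#$ is resolved by blowing up $S_a$. It makes the strict transform of $\{\det=0\}$ a $\BP^{a+1}$-bundle over the dual Severi variety $S_a'\subset\BP J^*$, which is projectively normal. The fiber over $\xi$ is a linear space $G_\xi\subset\BP J$. It meets $S_a$ in a quadric of dimension $a$, along which $\xi$ is tangent to $S_a$.

\begin{lemma}\label{l.forms}
Let $f=\det|_W$ be a Severi section and let $S=S_a\cap\BP W$. Then $\Sing(f)=S$ and $\Sec(S)=\{f=0\}$, and $W^\perp$ contains no point of $S'_a$. Let $I_m$ be the space of forms of degree $m$ on $W$ of multiplicity at least $m-2$ along $S$, and let $I$ be the span of the components of $v^\#$ on $W$. Then
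$$I_4=I\cdot I+f\cdot W^*,\qquad I_5=f\cdot I,\qquad I_6=\C f^2,\qquad I_m=0\ \text{ for } m\ge7.$$
\end{lemma}

\begin{proof}
Since $k\le a$, each $G_\xi\cap\BP W$ has positive dimension and so meets $S$. By transversality, no $\xi\in S_a'$ vanishes on $W$. The first assertions follow.

Let $H$ and $E$ be the hyperplane class and the exceptional divisor of the blow-up of $\BP W$ along $S$. The strict transform of $\{f=0\}$ maps onto $S_a'$ with connected fibers $G_\xi\cap\BP W$, and $\sO(1)$ pulls back to $2H-E$. So a form of degree $2j$ and multiplicity $j$ along $S$ is, modulo $f$, a form of degree $j$ in $v^\#$. This determines $I_4$, and shows that $I$ is the space of quadrics through $S$.

A form whose multiplicity along $S$ exceeds half of its degree vanishes on all secants, so it is divisible by $f$. This determines $I_5$ and $I_6$. For $m\ge7$, an element of $I_m$ is $f^2$ times a form of degree $m-6$ and multiplicity $m-6$ along $S$. Such a form is zero because $S$ spans $\BP W$.
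\end{proof}

\begin{proposition}\label{p.local}
Let $F$ be as in (\ref{e.graph}), and assume that $F'''(x)$ is a Severi section of type $(a,k)$ for all small $x$. Then there is an isotropic subspace $\Pi$ of dimension $k$ such that $Z_F$ is the projection from $\Pi$ of a germ of $Z_a\cap\BP\Pi^\perp$ at which the intersection is transversal.
\end{proposition}

\begin{proof}
Call a germ {\em admissible} if it satisfies the assumption. Write the cubic term of $F$ as $f=\det|_W$. We claim that if $F_1$ is another admissible germ and $F-F_1$ has leading term $P$ of degree $m\ge4$, then $P\in I_m$.

Take $s\in S$ and a complement $C\subset W$ of $K_s$. The restriction of $f$ to $s+C$ has a nondegenerate critical point at $s$. For a cubic $g$ near $f$, let $\Delta(g)$ be its value at the nearby critical point. Then $d\Delta_f(g)=g(s)$. If Severi sections $g$ of type $(a,k)$ tend to $f$, their singular loci tend to the irreducible variety $S$, which has the same dimension. So they meet $s+C$ near $s$, and $\Delta(g)=0$. Now normalize third derivatives so that $F'''(0)=f$, and compare the identities $\Delta(F'''(tu))=0$ and $\Delta(F_1'''(tu))=0$ at order $t^{m-3}$. We get $(\partial_u^{m-3}P)(s)=0$ for all $u\in W$, which proves the claim.

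Let $\wt F=\det+O(4)$ be a germ on $J$ such that $Z_{\wt F}$ is symplectically equivalent to a germ of $Z_a$. For instance, $\wt F=\det$. Put $\Pi=W^\perp\subset J^*$. The projection of $Z_{\wt F}\cap\BP\Pi^\perp$ is $Z_{F_1}$ with $F_1=\wt F|_W$, and $F_1$ is admissible because transversality is an open condition. It suffices to choose $\wt F$ so that $F_1=F$.

Suppose that $F-F_1$ has leading term $P\in I_m$ with $m\in\{4,5,6\}$. Denote by $(x_0,x,p,y)$ the coordinates on $\C\oplus J\oplus J^*\oplus\C$. By Lemma \ref{l.forms}, we have $P=h(1,x,x^\#,-\det x)|_W$ for a quadratic form $h$ whose monomials are of type $pp$ or $xy$ if $m=4$, of type $py$ if $m=5$, and $y^2$ if $m=6$. The Hamiltonian flow of $h$ is linear. It fixes the base point and preserves the tangent space $\{p=y=0\}$. It moves $\wt F$ according to the Hamilton--Jacobi equation
$$\partial_t\wt F_t=h\bigl(1,x,d\wt F_t,2\wt F_t-d\wt F_t(x)\bigr).$$
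At time one it has added $P+O(m+1)$ to $F_1$. After at most three such steps, $F-F_1=O(7)$. Then $F=F_1$ by the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.III}]
Apply Proposition \ref{p.local} at a general point. Let $X=Z_a\cap\BP\Pi^\perp$, and let $X_0$ be the component which dominates $Z$ under the projection $\rho$. Take a general $x\in X_0$ and use the coordinates (\ref{e.graph}) for $Z_a$ at $x$, with generating function $\det$. Then $\Pi\subset x^\perp$ maps isomorphically onto $W^\perp\subset J^*$, where $W=T_xX$ defines a Severi section.

The $J^*$-component of a point of $Z_a\cap\BP x^\perp$ is zero or lies in $S_a'$. Hence $\BP\Pi\cap Z_a=\emptyset$ by Lemma \ref{l.forms}. So $\rho$ is finite on $X$. Its image is isotropic, so $X$ has pure dimension $n$ and is Cohen--Macaulay.

Let $\ell\subset X$ be the line through $x$ with direction $v\in S$. The affine tangent spaces of $Z_a$ along $\ell$ lie in $x^\perp$, and their images in $J^*$ are conormal to $S_a$ at $v$. By transversality of $W$, they meet $\Pi$ trivially. So the intersection $X$ is transversal and $\rho$ is an immersion along $\ell$. By Proposition \ref{p.regular}, every line on $Z$ through $\rho(x)$ is the image of such a line. As $X_0\to Z$ is finite and $Z$ is normal, every component of the preimage of a line through a general point of $Z$ dominates that line, so it is one of the lines $\ell$. Therefore the image $B\subset Z$ of the non-transversal locus of $X_0$ misses the lines through a general point.

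These lines form an irreducible family and their directions span the tangent space. So two general points of $Z$ are joined by a chain of their deformations. It follows that $Z$ has Picard number one (\cite[IV.3.13.3]{Ko}). Thus it is Fano and simply connected, and $B$ has codimension at least two. A connected Cohen--Macaulay scheme is connected in codimension one, so $X=X_0$, and $X$ is normal. By purity of the branch locus, $\rho:X\to Z$ is \'etale, hence an isomorphism.
\end{proof}

\section{Cubic hypersurfaces which are secant varieties}\label{s.secant}

\begin{theorem}\label{t.secant}
Let $f$ be regular and irreducible. Assume that $S=\Sing(f)$ is irreducible of codimension $c$ and that $\Sec(S)=\{f=0\}$. If $(n,c)$ is $(15,8)$ or $(27,14)$, assume also that $h^{p,q}(S)=0$ for $|p-q|\ge2$. Then $f$ is a Severi section.
\end{theorem}

The assumption on Hodge numbers will be verified in our application. The proof occupies this section. It starts from a theorem of Lefschetz type, which comes from the self-duality of $\sN$.

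\begin{lemma}\label{l.lefschetz}
In Lemma \ref{l.normal}, assume that $-K_S=iH$ for an integer $i$, and let $j\in\{1,2\}$. Suppose either that $i>3j$, or that $i=3j$, $\dim S=2i$ and $h^{p,q}(S)=0$ for $|p-q|\ge2$. Then $H^{j,j}(S)=H\cdot H^{j-1,j-1}(S)$.
\end{lemma}

\begin{proof}
In the sequence $0\to\Omega^j\to(\wedge^j\sK^*)(-j)\to\Omega^{j-1}\to0$, the connecting map is multiplication by $H$. So we need $H^j((\wedge^j\sK^*)(-j))=0$. The bundle $\wedge^j\sK^*$ has a Koszul resolution by sums of the bundles $\Sym^l\sN^*\cong(\Sym^l\sN)(-l)$. In turn, $\Sym^l\sN$ has a resolution by sums of the bundles $\wedge^m\sK$. So it suffices to show that
$$H^t((\wedge^m\sK)(-j-l))=0\quad\text{for } 0\le m\le l\le j,\ t=j+l+m.$$
This bundle has a filtration with quotients $\Omega^{\dim S-m'}(i-t)$, where $m'\in\{m-1,m\}$. We have $m'<t\le3j$. If $t<i$, the Akizuki--Nakano theorem applies. If $t=i$, the groups are $H^{5,3},H^{6,3}$ for $j=1$ and $H^{10,6},H^{11,6}$ for $j=2$, which vanish by assumption.
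\end{proof}

In Theorem \ref{t.secant} we have $c\ge3$, because an irreducible plane cubic has at most one singular point. Put
$$a=c-2,\qquad e=a/2,\qquad \delta=n-2c+1.$$
Here $\delta\ge0$ is the secant defect of $S$, and $-K_S=(e+\delta)H$. Let $f'$ be the restriction of $f$ to a general subspace $W'$ of codimension $\delta$, and let $S'=S\cap\BP W'$. By Bertini's theorem, $\Sing(f')=S'$. The form $f'$ is regular, since a nondegenerate quadratic form stays nondegenerate on a general subspace through a non-isotropic vector. For general $x,y\in S'$, the space $W'$ is complementary to $K_x\cap K_y$, so $\Sec(S')=\{f'=0\}$. Thus $S'\subset\BP^{2a+2}$ is a Fano manifold of dimension $a$ with $-K_{S'}=eH$.

\begin{lemma}\label{l.small}
Either $a\in\{1,2,4\}$ and $f'$ is a Severi section, or $e$ is an integer and $e\ge3$. In the latter case $b_2(S')=1$, and if $e\ge6$, then $\ch_2(S')$ is a rational multiple of $H^2$.
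\end{lemma}

\begin{proof}
On the blow-up of $\BP W'$ along $S'$, the divisor $2H-E$ is nef and big, and $H-E=K+c(2H-E)$. So $S'$ is linearly normal by the Kawamata--Viehweg theorem. That is, $h^0(H)=2a+3$.

If $a$ is odd, then $H$ is divisible by $2$, and $(S',H)=(\Q^a,\sO(2))$ by the Kobayashi--Ochiai theorem. Counting sections gives $a=1$, so $S'$ is the rational normal quartic. If $a=2$, then $S'$ is the del Pezzo surface of degree $6$. If $a=4$, then $S'$ is a Fano fourfold of index $2$ and degree $14$. No such fourfold has $b_2\ge2$ (\cite{Wi}), so $S'$ is a linear section of ${\rm Gr}(2,6)$ (\cite{Mu}). In these three cases $S'$ is a transversal section of $S_a$, and the equation of its secant variety is a Severi section by Lemma \ref{l.forms}. The last statement follows from Lemma \ref{l.lefschetz} for $S$, by restriction to $S'$.
\end{proof}

\subsection*{The tangential projection}
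Fix a general $s\in S'$. Choose compatible decompositions $W=\C s\oplus T\oplus A$ and $W'=\C s\oplus T'\oplus A$ with $K_s=\C s\oplus T$. Since $f$ vanishes on $K_s$, we can write
\begin{equation}\label{e.normal}
f(x_0,u,w)=x_0\langle w,w\rangle+\langle w,\phi(u,u)\rangle+C(u,w,w)+g(w),
\end{equation}
where $\langle\ ,\ \rangle$ is nondegenerate on $A$ and $\phi:\Sym^2T\to A$. The projection from $K_s$ maps $S'$ dominantly to the quadric $Q=\{\langle w,w\rangle=0\}$ of dimension $a$. This map is birational. Indeed, if two general points $y,y'$ have the same image, then $s+y$ and $s+y'$ lie on the same Gauss fiber of $\{f'=0\}$. By Lemma \ref{l.join} and the vanishing of the secant defect, that fiber is a single secant line.

The scheme $S'\cap\BP K_s$ is the cone over $L=\{\phi(u,u)=0\}\subset\BP T'$, and $L$ is the Hilbert scheme of lines on $S'$ through $s$. So $L$ is empty or nonsingular of pure dimension $e-2$. Near $s$ we have on $S'$ the equation
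\begin{equation}\label{e.w}
(2x_0+O(u,w))\,w=-\phi(u,u).
\end{equation}
Thus $\phi(u,u)$ is isotropic for every $u\in T'$. It follows that for $x\in L$ the space $\sP_x=\phi(x,T')$, of dimension $e+1$, is maximal isotropic in $A$. The bundle $\sP$ is $N_{L/\BP T'}(-2)$. Let $\sigma$ be the pull-back to $L$ of the ample generator of the spinor variety. Then
\begin{equation}\label{e.KL}
c_1(\sP^*)=2\sigma,\qquad \ch_2(\sP)=0,\qquad K_L=2H-2\sigma.
\end{equation}

Blow up $s\in S'$. By (\ref{e.w}), the base scheme of the projection becomes the strict transform of the cone of lines. This is a $\BP^1$-bundle over $L$, whose normal bundle restricts to $\sO(-1)^{e+1}$ on each fiber. Let $M$ be the standard flip along it. The flipped locus $D\subset M$ is a $\BP^e$-bundle over $L$, whose normal bundle restricts to $\sO(-1)^2$ on each fiber. The strict transform $E\subset M$ of the exceptional divisor is the blow-up of $\BP T'$ along $L$, with exceptional divisor $D=\BP\sP$. Denote by $H$ also the strict transform of the hyperplane class, and put
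$$h=H-2E,\qquad \zeta=H-E.$$
Both are base point free, and their sum is ample. On $E$, the class $\zeta$ is the hyperplane class of $\BP T'$ and $D=2\zeta-h$. Hence $[D]=E\cdot H$ in $M$. The projection is a birational morphism $\pi:M\to Q$ with $\pi^*\sO(1)=h$, and
\begin{equation}\label{e.R}
R:=K_M-\pi^*K_Q=eh-E.
\end{equation}
Since $R$ is exceptional, $\pi$ maps $E$ birationally onto a divisor of class $eh$. In particular $E\cdot h^{a-1}=a$. If $L$ were empty, this number would be $2^{a-1}$. So $L\ne\emptyset$ when $a\ge4$.

Assume now that $e\ge3$. Then ${\rm Pic}(M)$ has basis $h,E$. So $\pi$ has exactly one exceptional divisor, and this divisor is $R$ because the class (\ref{e.R}) is primitive. Its discrepancy is one, so its image has codimension two. The locus in $Q$ over which the fibers have dimension at least two has codimension at least four. Away from this locus, $\pi$ is the blow-up of a nonsingular center, by Danilov's theorem \cite{Da}.

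\begin{lemma}\label{l.even}
If $e\ge3$, then $e$ is even.
\end{lemma}

\begin{proof}
A general fiber of $R\to\pi(R)$ has degree $0$ on $h$ and degree $1$ on $E$. Its image $\Gamma\subset S'$ is a smooth conic through $s$ if the fiber misses $D$, and otherwise it is a line meeting the cone of lines through $s$. These curves form a family of dimension $2e-2$, covering a divisor through $s$. Non-free lines lie in a closed set which misses $s$, and the free lines meeting the cone form a family of dimension at most $(e-1)+(e-2)$. So $\Gamma$ is a conic.

A section of $\sN^*|_\Gamma$ is a hyperplane tangent to $S'$ along $\Gamma$. It contains $K_s$, so it is a hyperplane in $\BP A$ containing the image of $d\pi$ at all points of the fiber. These images span the tangent space of $Q$. Hence $h^0(\sN^*|_\Gamma)=1$.

For a map $\BP^1\to S'$ of degree two, the pull-back of $\sN^*$ twisted by $\sO_{\BP^1}(1)$ is an orthogonal bundle. Its second Stiefel--Whitney class is $h^0(\BP^1,\sN^*)$ modulo two. As $S'$ is rational with $b_2=1$, it is simply connected and $H^3(S',{\mathbb Z})$ has no torsion, so $\pi_2(S')={\mathbb Z}$. Therefore $\Gamma$ is homotopic to a double cover of a line, for which $h^0=e+1$ by Lemma \ref{l.normal}.
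\end{proof}

The next two lemmas compare Chern classes on the two sides of a birational map, as in the work of Crauder and Katz \cite{CK}.

\begin{lemma}\label{l.large}
The case $e\ge6$ does not occur.
\end{lemma}

\begin{proof}
By Lemma \ref{l.small}, $\ch_2(S')=-(1+\nu)H^2$ for a rational number $\nu$. Outside $D$ we have $\ch_2(M)=-(1+\nu)H^2+(e+\frac12)E^2$. The correction along each component of $D$ is found by restricting to a fiber $\BP^e$. There $H$ and $E$ have degree $-1$, and $\ch_2(M)$ has degree $(e+3)/2$. Using $[D]=EH$, we obtain
\begin{equation}\label{e.ch2}
\ch_2(M)=-(1+\nu)h^2-(2+3\nu+\tfrac e2)hE+(\tfrac12-2\nu)E^2.
\end{equation}

We take intersection numbers on the preimage of a general three-dimensional linear section of $Q$. This threefold is the blow-up of a quadric along a nonsingular curve, of degree $b$ say. Put $z=R^3$. Then $h^3=2$, $h^2R=0$ and $hR^2=-b$, and the blow-up formula gives
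$$\ch_2(M)\cdot h=2e-2-\tfrac32b,\qquad \ch_2(M)\cdot R=\tfrac12z.$$
Put $\mu=1+2\nu$ and $P=(2e-1)(e-1)$. Substituting (\ref{e.R}) and (\ref{e.ch2}), we find
\begin{equation}\label{e.bz}
\mu b=\mu(e+1)(2e+1)-P,\qquad \nu(3b+4eb+2z)=\tfrac12b(e-4).
\end{equation}
The number $3b+4eb+2z=R\cdot H\cdot\zeta$ is nonnegative, because $|H|$ has no fixed component and $\zeta$ is nef. So $\nu>0$.

Let $d_j=\zeta^jh^{3-j}$. Since $\zeta=(e+1)h-R$, we have
$$d_1=2(e+1),\quad d_2=2(e+1)^2-b,\quad d_3=2(e+1)^3-3(e+1)b-z.$$
By (\ref{e.bz}) and the Hodge index theorem,
\begin{equation}\label{e.hodge}
0\ge\mu(d_1d_3-d_2^2)=(e+1)(2e+1)(e^2+5)-\frac{P^2}{\mu}-\frac{6e(e+1)(e-4)}{\mu-1}.
\end{equation}
For $\mu\ge2$ the two subtracted terms add up to less than $2e^4$. Hence $0<\nu<\frac12$.

The formula for the canonical class of the family of lines through a general point (\cite{Dr}, \cite[Proposition 1.3]{AC}) says that $\ch_2(S')=\tau H^2$ implies $-K_L\equiv(\tau+\frac12\dim L)H$. So $-K_L\equiv(\frac e2-2-\nu)H$ is ample. By Mori's theorem and (\ref{e.KL}), $L$ contains a rational curve, of degree $d$ say, whose anticanonical degree is even and at most $e-2$. Then $r=\nu d$ is an integer, and
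$$1\le r<\tfrac d2,\qquad r\equiv \tfrac{ed}2 \pmod 2,\qquad (\tfrac e2-2)d-r\le e-2.$$
This gives $d\ge3$ and $(e-5)d\le2e-5$. The solutions $(e,d,r)$ with $e$ even are
$$(10,3,1),\ (6,3,1),\ (6,5,1),\ (6,6,2),\ (6,7,3).$$
By (\ref{e.bz}), $P/\mu$ is an integer, which leaves only $e=6$ and $\mu=\frac53$. Then the right side of (\ref{e.hodge}) is $3731-1815-756>0$, a contradiction.
\end{proof}

At a point of $S_a$, the determinant of $J_a=\C\oplus\Sigma\oplus A$ takes the form
$$\det(x_0,\psi,w)=x_0\langle w,w\rangle+\langle w,\Phi(\psi,\psi)\rangle,\qquad \dim\Sigma=2a.$$
The symmetric maps $\Phi_w=\langle w,\Phi\rangle:\Sigma\to\Sigma^*$ satisfy a Clifford relation $\Phi'_w\Phi_w=\langle w,w\rangle$ with $\Phi'_w$ linear in $w$. They have rank $a$ for $w\in Q$. We have $\Phi_{\Phi(\psi,\psi)}\psi=0$, and if $\Phi_w\psi=0$ with $w\ne0$, then $\Phi(\psi,\psi)\in\C w$. For $a=8$, the space $\Sigma$ is a half-spin representation. For two pure spinors, $\Phi(\psi,\psi')$ spans the intersection of the two maximal isotropic spaces if this is a line, and vanishes otherwise.

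\begin{lemma}\label{l.clifford}
We have $a\in\{1,2,4,8\}$, and there is a linear map $j:T'\to\Sigma$ with $\phi(u,u)=\Phi(ju,ju)$ for $u\in T'$.
\end{lemma}

\begin{proof}
By Lemmas \ref{l.small}, \ref{l.even} and \ref{l.large}, we may assume that $e=4$. Then $L\subset\BP^7$ is a surface, of degree $d$ say. We first show that it is a K3 surface with $\sigma=H$.

We compute on the sevenfold $E$. By (\ref{e.KL}), the numbers $D\zeta^2h^4$, $D\zeta h^5$ and $Dh^6$ are $d$, $2\sigma H$ and $2\sigma^2$. Since $D=2\zeta-h$, we get
$$\zeta^2h^5=32-d,\quad \zeta h^6=64-2d-2\sigma H,\quad 8=h^7=128-4d-4\sigma H-2\sigma^2.$$
A general surface of class $h^5$ in $E$ has canonical class $h$. It is therefore a crepant resolution of a complete intersection of type $(2,4)$ in $\BP^4$, so $c_1^2=8$ and $c_2=64$. This means that $\ch_2(E)h^5=-40$. On the other hand, the blow-up formula is $\ch_2(E)=4\zeta^2+3D^2-D(10\zeta-2\sigma)$. Hence $-40=128-4d-8\sigma H-2\sigma^2$, and
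$$\sigma H=12,\qquad \sigma^2=36-2d.$$
Put $\Delta=\sigma-H=-\frac12K_L$. From (\ref{e.KL}) we get $\ch_2(L)=4\sigma H-6H^2$. Noether's formula then gives, on each component of $L$,
\begin{equation}\label{e.noether}
\sigma H=6\chi(\sO)-3(\Delta^2-\Delta H).
\end{equation}

Suppose that $L$ is disconnected. A component of degree $d'$ and sectional genus $g'$ satisfies $2g'-2=3d'-2\sigma H$. So $d'$ is even, and $d'\ne2$ by (\ref{e.noether}). As $\sigma$ is nef, $d\le18$, so $d'\le14$. Some component has $\sigma H\le6$, that is, $g'\ge(3d'-10)/2$. Its curve section is cut out by quadrics, so it spans at least a $\BP^4$ if $d'>4$ and at least a $\BP^5$ if $d'>8$. For $d'=6,8,10,12,14$, Castelnuovo's bound gives $g'\le2,5,6,10,15$, which is too small. For $d'=4$ the component is a quartic del Pezzo surface, whose canonical class is not even. Thus $L$ is connected.

Now $\Delta^2=\Delta H=12-d$, so $\chi(\sO_L)=2$ and $p_g\ge1$. The surface is minimal because $K_L$ is even. The inequalities $K_L^2\ge0$ and $K_LH\ge0$ force $d=12$ and $K_L=0$. So $L$ is a K3 surface and $\sigma=H$. It spans $\BP T'$, because $(\zeta-D)h^6=8-16<0$. Thus $T'^*=H^0(L,H)$, and there is a linear map $j:T'\to\Sigma$ such that $jx$ is the pure spinor of $\sP_x$ for $x\in L$.

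For $x,y\in L$ the vector $\phi(x,y)$ lies in $\sP_x\cap\sP_y$. It vanishes only if $x=y$ or if $x$ and $y$ span one of the finitely many lines on $L$. Therefore $\Phi(jx,jy)$ is $\phi(x,y)$ times a function on $L\times L$ which is regular in codimension one, hence constant. If this constant is nonzero, we rescale $j$ and are done.

Otherwise any two of the spaces $\sP_x$ meet in dimension at least three, and $j(L)$ spans a linear subspace of the spinor variety. There are two types of maximal linear subspaces. For the first, all $\sP_x$ contain a fixed plane. Then $\pi(E)$ is orthogonal to this plane, which contradicts $\dim\pi(E)=7$. For the second, all $\sP_x$ meet a fixed maximal isotropic space $\Lambda$ in hyperplanes, and $jx$ is identified with a generator of $(\sP_x+\Lambda)/\Lambda$. Then $\phi(x,y)\equiv l(y)\,jx$ modulo $\Lambda$ for a nonzero linear form $l$. Since $\phi$ is symmetric, the map $L\to\BP\Sigma$ is constant, which contradicts $\sigma=H$.
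\end{proof}

\begin{proof}[Proof of Theorem \ref{t.secant}]
Let $\sS$ be the bundle on $Q$ with fibers $\Sigma/\Ker\Phi_w$. It has rank $a$ and a nondegenerate quadratic form with values in $\sO(1)$, so $c_1(\sS)=eh$. On $\BP A$ it is the cokernel of $\Phi':\Sigma^*\otimes\sO(-1)\to\Sigma\otimes\sO$.

The map $j:T'\otimes\sO\to\sS$ degenerates exactly along $\pi(E)$. Indeed, $\Phi_wju=0$ for $w=\phi(u,u)$. Conversely, suppose that $\Phi_wju=0$ with $u\ne0$. Then either $\phi(u,u)$ is a nonzero multiple of $w$, or $u\in L$ and $w\in\sP_u^\perp=\sP_u$. As $\pi(E)$ has class $eh$, the determinant of $j$ vanishes simply along it.

Let $\sE=(T\otimes\sO)\oplus\sO(-1)$ on $Q$, with the $\sO(1)$-valued quadratic form
$$\Psi(u,\lambda w)=\langle w,\phi(u,u)\rangle+\lambda C(u,w,w)+\lambda^2g(w)$$
derived from (\ref{e.normal}). If $(x_0,u,w)\in S$, then $(u,w)\in\Ker\Psi$, and $x_0$ is determined by $(u,w)$. The fibers of $S\dashrightarrow Q$ have dimension $\delta$, so the generic rank of $\Psi$ is at most $a$. It follows that $j$ extends to a rational map $\iota:\sE\dashrightarrow\sS$ which preserves the forms.

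We claim that $\iota$ is regular. Since the form on $\sS$ is nondegenerate, $\iota$ is regular wherever $\sS$ has a local frame consisting of images of regular sections of $\sE$. Outside $\pi(E)$, such a frame comes from $T'$. Near a general point of $E$, the map $\pi$ is an isomorphism. Let $t$ be a local equation of $E$ there. By (\ref{e.w}), the points of $S'$ are $(1,t\bar u,t^2\bar w)$, where $\bar w=-\frac12\phi(\bar u,\bar u)\ne0$ along $t=0$. Therefore $\iota(0,\bar w)=-j\bar u/t$. The section $j\bar u$ vanishes along $t=0$, where $\det j$ has a simple zero. So $j\bar u/t$ and $j(T')$ generate $\sS$. Thus $\iota$ is regular in codimension one, hence everywhere.

By the resolution of $\sS$, the map $\iota$ lifts to a linear map $T\oplus A\to\Sigma$, which we also denote by $\iota$. The cubic $f-\langle w,\Phi(\iota(u,w),\iota(u,w))\rangle$ is then divisible by $\langle w,w\rangle$. So $f$ is the pull-back of $\det$ by a linear map $W\to J_a$. This map is injective since $f$ is not a cone, and its image has codimension $a-\delta$. At a point of $S_a\cap\BP W\subset S$, the Hessians of $f$ and of $\det$ both have rank $a+2$. This means that $\BP W$ is transversal to $S_a$.
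\end{proof}

\section{Torus actions on cubic hypersurfaces}\label{s.torus}

\begin{theorem}\label{t.torus}
Let $f$ be a regular irreducible cubic form. If the hypersurface $\{f=0\}$ is preserved by a nontrivial torus in ${\rm PGL}(W)$, then $f$ is a Severi section.
\end{theorem}

\begin{notation}
The torus gives a nontrivial grading $W=\bigoplus W_\lambda$ by rational numbers, such that $f(W_\lambda,W_{\lambda'},W_{\lambda''})=0$ unless $\lambda+\lambda'+\lambda''=0$. Let $\alpha$ and $\beta$ be the largest and the smallest weight, and put $\gamma=-\alpha-\beta$. Reversing the grading if necessary, we assume that $\gamma\le0$. Since $f$ is not a cone, $\alpha>0>\beta$ and $\gamma\ge\beta$. Put $U=W_\alpha$ and $U'=W_\beta$, of dimensions $m$ and $m'$. Then $\BP U\subset\Sing(f)$. Let $c\ge2$ be the codimension of the component containing $\BP U$. For $x\in\BP U$ the map $f_x$ has rank $c$. By semicontinuity, each of its graded blocks has constant rank.
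\end{notation}

\begin{proposition}\label{p.pair}
There are $x,y\in\Sing(f)$ with $\dim(K_x^\perp\cap K_y^\perp)=1$.
\end{proposition}

\begin{proof}
{\em Case 1: $\gamma>\beta$.} Here $\BP U'\subset\Sing(f)$ as well. Consider the bilinear map $b:U\times U'\to W_\gamma^*$ given by $b(x,y)=f(x,y,\cdot)$. For $x\in\BP U$ and $y\in\BP U'$, the space $K_x$ contains all weights greater than $\gamma$, and $K_y$ contains all weights less than $\gamma$. Hence
$$K_x^\perp\cap K_y^\perp=b(x,U')\cap b(U,y).$$
If $b$ has no zero on $\BP U\times\BP U'$, it defines a finite morphism. This is an immersion at a general point, and there the intersection is a line.

Suppose that $b$ has zeros. By constancy of the ranks, every $x$ and every $y$ occurs in a zero. If $b(x,y)=0$, then $x$ and $y$ span a line in $\Sing(f)$, so the intersection has dimension at least $c/2$ by Lemma \ref{l.normal}. The spaces $b(x,U')$ and $b(U,y)$ have dimension at most $c/2$, so they coincide. Let $r$ be their dimension. The morphisms $x\mapsto b(x,U')$ and $y\mapsto b(U,y)$ to the Grassmannian thus have the same image. So they are both constant or both finite.

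If they are constant, we have a surjection $U'\otimes\sO\to\sO(1)^r$ on $\BP U$, so $m'\ge r+m-1$. Likewise $m\ge r+m'-1$. Hence $r=1$, and we are done. If they are finite, the kernels of $b(x,\cdot)$ and $b(\cdot,y)$ are lines. They identify $U$ with $U'$ in such a way that $b$ is skew and defines a finite morphism on ${\rm Gr}(2,U)$. At a general point, $b(x,U)+b(U,y)$ has dimension $2m-3=2r-1$, as required.

\smallskip
{\em Case 2: $\gamma=\beta$.} For $x\in\BP U$, the form $f_x$ is a quadratic form $q_x$ of rank $c$ on $U'$. The base scheme $Y\subset\BP U'$ of these quadrics is a union of components of the fixed scheme of $\Sing(f)$, so it is nonsingular. If $m=1$, it follows that $q_x$ is nondegenerate. Then $K_x^\perp\cap K_y^\perp=\C\, q_x(y,\cdot)$ for any $y\in Y$.

Let $m\ge2$. The kernels of the $q_x$ form a bundle $\sK'\subset U'\otimes\sO$ on $\BP U$. Its rank $\kappa$ satisfies $\kappa\ge m-1$, by the bound for spaces of symmetric matrices of constant rank \cite{IL}. As the rank is constant, each $y\in\BP\sK'_x$ lies in $Y$, and $x$ and $y$ span a line in $\Sing(f)$. The conormal space $\sA_y=q_U(y,\cdot)$ of $Y$ has dimension at most $c/2$ and contains $K_x^\perp\cap K_y^\perp$. By Lemma \ref{l.normal}, it is a maximal isotropic subspace of $(\sK'_x)^\perp$, of dimension $r=c/2$. We have $r\ge2$, since a component of codimension two would be linear. A count of dimensions shows that $\BP\sK'$ is a $\BP^{l-1}$-bundle over a component $Y_0$ of $Y$, where
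$$l=m-r\ge1,\qquad \dim Y_0=\kappa+r-1,\qquad {\rm codim}\,Y_0=r.$$
The variety $Y_0$ spans $\BP U'$. Otherwise $\sO(1)$ would be a summand of $N^*_{Y_0}(2)$, which is generated by $m\le\dim Y_0$ sections.

We now compare Chern characters along the two projective bundle structures, as is done for conormal varieties in \cite{Fe}. Let $\xi$ be the hyperplane class of $\BP U$. The exact sequence
$$0\to\sA\to(\sK')^\perp\to\sA^*(-\xi)\to0$$
on $\BP\sK'$ shows that $2\ch_2(\sA)+c_1(\sA)\xi$ is a multiple of $\xi^2$. Since $c_1(\sA)\ne0$, the Leray--Hirsch theorem over $Y_0$ gives $l\le2$. If $l=1$, then $b_2(Y_0)=2$. If $l=2$, then $b_4(Y_0)=2$. By Barth's theorem, $Y_0$ has the Betti numbers of projective space in degrees up to $\kappa-1\ge r+l-2$. In both cases we get $r\le l+1$. Therefore
\begin{equation}\label{e.severi}
n\ge m+\kappa+c\ge2c+2l-1\ge3c-3.
\end{equation}
The component of $\Sing(f)$ containing $\BP U$ and $Y_0$ spans $\BP W$, because $K_x$ contains all intermediate weights. Its secant variety lies in the cubic. By (\ref{e.severi}) and Zak's theorems \cite{Za}, it is a Severi variety. Its secant variety is then a hypersurface, and any two general points of it will do.
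\end{proof}

By Lemma \ref{l.join}, $S=\Sing(f)$ is irreducible and $\Sec(S)=\{f=0\}$.

\begin{lemma}\label{l.mult}
If $n=2c-1$ and $c\ge7$, then $\dim W_\lambda\le2$ for all $\lambda$.
\end{lemma}

\begin{proof}
We have $\dim S=c-2$. Case 2 above is excluded by (\ref{e.severi}) if $m\ge2$, and by $\dim Y=c-2$ if $m=1$. So we are in Case 1, and the pair found there satisfies $K_x\cap K_y=0$. Hence $b$ has no zeros, $f_x$ is nondegenerate on the sum of the weights strictly between $\beta$ and $\gamma$, and $f_y$ is nondegenerate on the sum of the weights strictly between $\gamma$ and $\alpha$. This holds for all $x$ and $y$, by constancy of the ranks. So the first sum vanishes if $m\ge2$, and the second vanishes if $m'\ge2$. As $c>2$, either $m=m'=1$, or $W=U\oplus W_\gamma\oplus U'$ with $c=2m=2m'$ and $\dim W_\gamma=2m-1$.

Consider the second possibility. A point $x+v+y$ of $S$ satisfies
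$$f(x,v,\cdot)=f(y,v,\cdot)=0,\qquad f(v,v,\cdot)=-2b(x,y).$$
So $f|_{W_\gamma}$ is nonzero and vanishes at $v$. The projection $(x,v)$ is an immersion of $\wh S$ near $U\setminus\{0\}$. By dimension, it dominates the vector bundle $\{(x,v): x\ne0,\ f(x,v,\cdot)=0\}$. Thus $f|_{W_\gamma}$ vanishes wherever the $m\times m$ matrix $f_v|_{U\times U'}$ is singular. By the same dimension count, this locus is a hypersurface whose general point has corank one. At such a point the differential of the determinant is a value of $b$, so it is nonzero. Hence $m\le3$, contrary to $c\ge7$.

So $m=m'=1$, and $K_x$ is the sum of the weights greater than $\gamma$. Let $\alpha-\varepsilon$ be the second largest weight. By the nondegeneracy of $f_y$, the smallest weight in $K_x$ is $\gamma+\varepsilon$. There is a nonzero $u\in W_{\alpha-\varepsilon}$ with $f(u,u,\cdot)=0$. Indeed, this is automatic unless $\alpha-\varepsilon=\gamma+\varepsilon$, and then it is one equation on a space of dimension $c-2$. The line $\ell$ through $x$ and $u$ lies in $S$.

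For reasons of weight, $f(u,K_x,\cdot)\subset U'^*$. So $K_x\cap K_u$ has codimension one in $\sK|_\ell$, and the quotient is an equivariant line bundle of degree $-c/2$. Let $K^+$ be the span of the fibers of $\sK|_\ell$. Then $K^+/K_x$ is a quotient of a twist of $\Sym^{c/2}(\C x\oplus\C u)$, so its weights are distinct. By Lemma \ref{l.normal}, it is maximal isotropic in $W/K_x$. So the weights of $W/K_x$ have multiplicity at most two. The same argument applies to $W/K_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.torus}]
If $(n,c)$ is $(15,8)$ or $(27,14)$, Lemma \ref{l.mult} shows that the fixed locus of the torus in $S$ has dimension at most one. By the Carrell--Lieberman theorem \cite{CL}, $h^{p,q}(S)=0$ for $|p-q|\ge2$. So Theorem \ref{t.secant} applies in all cases.
\end{proof}

\section{Legendrian varieties fibered in quadrics}\label{s.final}

Let $f=t\cdot q'$ be a reducible regular cubic in $n\ge3$ variables, with $t$ linear. As $f$ is not a cone, it is reduced. Its Hessian has rank two at every point of $\{t=q'=0\}$, so $q'$ is nondegenerate on $\Ker t$. Completing the square, we find that $f$ is isomorphic to
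$$t\,q(u)\qquad\text{or}\qquad t\,(q(u)+t^2),$$
where $q$ is nondegenerate in $n-1$ variables. The first is the cubic form of $\BP^1\times\Q^{n-1}$. The second is missing from the case distinction in Corollary 3.4 of the preprint version of \cite{Hw}. It does occur, for example for general reductions of $\BP^1\times\Q^n$ of codimension one.

\begin{lemma}\label{l.fibration}
Let $Z$ be a nonsingular Legendrian variety of dimension $n\ge3$ with $f^z\cong t(q(u)+t^2)$ for general $z$. Then there is a family $\{\Lambda_b\}_{b\in B}$ of Lagrangian subspaces of $V$ over a nonsingular quasi-projective curve with the following properties. Its derivative is a nondegenerate quadratic form $q_b$ on $\Lambda_b$, and the total space of the quadrics $Q_b=\{q_b=0\}\subset\BP\Lambda_b$ is embedded in $Z$ as an open subset. If a nontrivial torus acts linearly on $Z$, then $B$ is rational.
\end{lemma}

\begin{proof}
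Let ${\mathcal D}=\Ker t$, a distribution on an open subset of $Z$. Its null vectors for $q$ are the singular points of the cubic. Let $v,w$ be local null vector fields with $q(v,w)\ne0$. In the coordinates (\ref{e.graph}), differentiating $F'''(v,v,\cdot)=0$ gives
$$2F'''(\partial_wv,v,w)=-F''''(v,v,w,w).$$
The right side is symmetric in $v$ and $w$. So $F'''([v,w],v,w)=0$, that is, $t([v,w])=0$. Hence ${\mathcal D}$ is integrable.

The lines through a general point lie in its leaf. So the second fundamental form of the leaf vanishes on the null cone, and it is $q$ times a single normal vector. This vector is congruent to $t\in W^*$ modulo the tangent space of $Z$. A submanifold whose second fundamental form is a single quadric of rank at least two is a hypersurface in its linear span \cite{GH}. So the leaf spans a subspace $\Lambda\subset V$ of dimension $n+1$, which is Lagrangian because $t$ annihilates ${\mathcal D}$.

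The space $\Lambda$ depends rationally on the point of $Z$, and it traces a curve in the Lagrangian Grassmannian. If $z(b)\in\Lambda_b\cap\wh Z$, then $q_b(z)=\omega(z,\dot z)=0$. So the leaf is open in $Q_b$, and $q_b$ is nondegenerate for general $b$. The total space of the $Q_b$ maps birationally to $Z$. This map is an immersion, because its derivative normal to $\Lambda_b$ at $z$ is $q_b(z,\cdot)\ne0$. So it is an open embedding.

A torus acting on $Z$ lifts, up to isogeny, to ${\rm Sp}(V)$ by \cite{Bu07}. If it acts nontrivially on the curve, then $B$ is rational. Otherwise it preserves each $\Lambda_b$ and $q_b$. Let $V_\lambda$ be a weight space with $\lambda\ne0$. Then $q_b$ pairs $\Lambda_b\cap V_\lambda$ perfectly with $\Lambda_b\cap V_{-\lambda}$. If their dimension is $m$, then $\dim V_\lambda=2m$. The disjoint spaces $\BP(\Lambda_b\cap V_\lambda)\subset Q_b$ fill an open subset of a fixed component of $Z$. This component is a nonsingular $m$-fold in $\BP^{2m-1}$, so its first Betti number vanishes by Barth's theorem. As it dominates $B$, the curve is rational.
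\end{proof}

The next proof uses symmetric realizations of rational matrix functions, a standard device in linear systems theory.

\begin{lemma}\label{l.realization}
If $B$ is rational in Lemma \ref{l.fibration}, then $Z$ is a reduction of some $\BP^1\times\Q^m$.
\end{lemma}

\begin{proof}
Extend the family over $\BP^1$. In suitable symplectic coordinates, $\Lambda_s$ is the graph of a symmetric matrix $\Theta(s)$ of rational functions with $\Theta(\infty)=0$. We can write
$$\Theta(s)=C(s-A)^{-1}C^{\rm t},$$
where $A$ is a self-adjoint operator on a space $M$ with a nondegenerate symmetric form, and $C:M\to\C^{n+1}$ is linear. By partial fractions, it suffices to do this for $vv^{\rm t}/(s-\lambda)^j$. For that term take $M=\C[\varepsilon]/(\varepsilon^j)$ with the form given by the coefficient of $\varepsilon^{j-1}$, and put $A=\lambda+\varepsilon$ and $C^{\rm t}x=v^{\rm t}x$.

Let $M_0=\sum_iA^i(\im C^{\rm t})$. Replacing $M$ by $M_0/(M_0\cap M_0^\perp)$, we may assume that $\Ker C$ contains no eigenvector of $A$. The map $C$ is onto, because $\Theta'(s)$ is invertible for general $s$.

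Give $\wt V=M\oplus M$ its natural symplectic form, and put
$$\Pi=\{(u,Au): Cu=0\},\qquad\text{so that}\qquad \Pi^\perp=\{(u,Au+C^{\rm t}x)\}.$$
The map to $(x,Cu)$ identifies $\Pi^\perp/\Pi$ with $V$. By our assumption on $\Ker C$, the space $\BP\Pi$ misses the Segre variety $\BP^1\times\BP M$, and $\BP\Pi^\perp$ meets it in a $\BP^n$-bundle over $\BP^1$. The fiber over $s$ is given by $(s-A)u=C^{\rm t}x$. It projects isomorphically onto $\BP\Lambda_s$, and the quadratic form of $M$ corresponds to $q_s$, up to sign.

No $q_s$ vanishes identically. Otherwise $\BP\Lambda_s$ would be tangent to $Z$ along the limit of the nearby quadrics, contrary to Zak's theorem on tangencies \cite{Za}. So the intersection of $\BP\Pi^\perp$ with $\BP^1\times\Q^{\dim M-2}$ is reduced and irreducible of dimension $n$. It maps finitely and birationally onto the nonsingular variety $Z$, hence isomorphically.
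\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $z$ be general. A torus $\C^*\subset\Aut(Z;z)$ acts faithfully on $W=T_zZ$. It preserves up to scalars the cubic $f^z$, which is regular by Proposition \ref{p.regular}.

Suppose that the torus acts on $W$ by scalars. Choose the decomposition in (\ref{e.graph}) to be invariant. Then $F$ is homogeneous, so $F=f^z$. A nonsingular variety of the form $\overline{Z_F}$ with $F$ a cubic form of nonzero Hessian is subadjoint (\cite[Corollary 26]{LM}; see also \cite[Corollary 1.4]{Ye}).

Suppose now that the torus acts nontrivially on $\BP W$. If $f^z$ is irreducible, the result follows from Theorems \ref{t.torus} and \ref{t.III}. If $f^z\cong t\,q(u)$, then $Z=\BP^1\times\Q^{n-1}$ by \cite[Theorem 1.2]{Hw}. This includes the case $n=2$, because three distinct points of $\BP^1$ are not preserved by a torus. In the remaining case, Lemmas \ref{l.fibration} and \ref{l.realization} apply.
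\end{proof}

\begin{proof}[Proof of Corollary \ref{c.main}]
Subadjoint varieties are arithmetically Cohen--Macaulay. So in Definition \ref{d.section} the intersection spans $\BP\Pi^\perp$, and $h^0(Z,\sO(1))=2n+2+k$. Thus $Z$ is linearly normal exactly when $k=0$. The reductions of $\BP^1\times\Q^m$ obtained above map onto $\BP^1$, so they have Picard number at least two.
\end{proof}

\begin{remark}\label{r.hwang}
Suppose that the kernel of the isotropy representation at a general point $z$ has positive dimension. Differentiating its elements with respect to $z$, we obtain a nonzero symmetric map $A:W\times W\to W$ such that each $A(u,\cdot)$ is the linear part of an element of the Lie algebra of $\Aut(Z;z)$. If all of these were nilpotent, they would annihilate $f=f^z$, so that $f(A(u,v),v,v)=0$. Differentiating $f(A(v,v),v,v)=0$ would then give $f_v(A(v,v))=0$ for all $v$, and so $A=0$. Thus the hypothesis of \cite[Theorem 1.3]{Hw} implies that of Theorem \ref{t.main}.
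\end{remark}

\end{document}
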